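\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\dL}{\delta^{\sf LSI}}
\newcommand{\dT}{\delta^{\sf Tal}}
\newcommand{\dB}{\delta^{\sf BL}}
\newcommand{\cR}{\mathcal R}
\newcommand{\m}{\mathfrak m}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\title[Optimal stability]{Stability with optimal dimensional dependence for Bakry--\'Emery log-Sobolev and Talagrand inequalities}
\author{Claude}
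\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal form of $L^1$-stability for the Bakry--\'Emery log-Sobolev and Talagrand inequalities in $\R^n$. Every probability measure with deficit $\delta$ lies within distance $C\sqrt{n\delta}$ of a translate of the reference measure. Up to the universal constant $C$, the resulting bound $\min\{1,\sqrt{n\delta}\}$ is sharp for all $n$ and $\delta$; the best previous constant was exponential in $n$. If translates are replaced by exponential tilts, the dimension disappears: both deficits control the squared Hellinger distance, with explicit absolute constants. The proofs combine an entropic selection principle with a new $L^1$-stability estimate for the Brascamp--Lieb inequality.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

The stability problem for a sharp inequality asks whether its deficit controls the distance to a model family of functions. For the Sobolev inequality it was posed by Br\'ezis and Lieb \cite{BrLi} and solved by Bianchi and Egnell \cite{BE}. Once the right power of the deficit is known, the next question is how the constant depends on the dimension. Dolbeault, Esteban, Figalli, Frank, and Loss \cite{DEFFL} answered it for the Sobolev and the Gaussian log-Sobolev inequalities.

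For general uniformly log-concave reference measures, $L^1$-stability of the log-Sobolev and Talagrand inequalities was obtained by Krist\'aly and P\^irvuceanu \cite{KP} with the exponent $1/19$. Machado and Ramos \cite{MR2} then reached the exponent $1/2$. Both papers rely on stability in the Pr\'ekopa--Leindler inequality, and their constants grow at least exponentially with $n$. We take a different route and determine the dependence on the deficit and on the dimension simultaneously. The next three subsections state the results and relate them to earlier work.

\subsection{Bakry--\'Emery log-Sobolev inequality}
Throughout, ${\rm d}\mu_V=e^{-V}{\rm d}x$ is a probability measure on $\R^n$ such that
\begin{equation}\label{BE}
V\in C^2(\R^n)\quad\text{and}\quad \nabla^2V\ge cI_n\quad\text{for some }c>0.
\end{equation}
We identify measures with their Lebesgue densities. For $f\in W^{1,2}(\R^n,\mu_V)\setminus\{0\}$, put $\alpha=\int f^2\dd\mu_V$ and $\nu_f=\alpha^{-1}f^2\mu_V$. The inequality of Bakry and \'Emery \cite{BaEm} says that the \textit{log-Sobolev deficit}
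$$\dL_{\mu_V}(f)=\frac1\alpha\left(\frac2c\int_{\R^n}|\nabla f|^2\dd\mu_V-\int_{\R^n}f^2\log\frac{f^2}{\alpha}\dd\mu_V\right)$$
is nonnegative. We measure the distance from a probability density $\nu$ to the translates of $\mu_V$ by
$$\dist(\nu,\mu_V)=\min_{x_0\in\R^n}\int_{\R^n}\left|\nu(x)-e^{-V(x-x_0)}\right|\dd x.$$
The minimum exists because the integral is continuous in $x_0$, is at most $2$, and tends to $2$ at infinity.

The main theorem of \cite{KP} gives $\dist(\nu_f,\mu_V)\le C_n\dL_{\mu_V}(f)^{1/19}$ for log-concave $f$ with small deficit. In \cite{MR2} the log-concavity is removed and the exponent is raised to $1/2$, by means of a Pr\'ekopa--Leindler estimate with constant $e^{Cn}$; see also Figalli, van Hintum, and Tiba \cite{FHT}. Our first result is the following.

\begin{theorem}\label{T1}{\rm (Bakry--\'Emery log-Sobolev inequality)}
\begin{enumerate}
\item[(i)] {\rm (Stability)} If $V$ satisfies \eqref{BE}, then for every $f\in W^{1,2}(\R^n,\mu_V)\setminus\{0\}$ there is $x_0\in\R^n$ such that
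$$\int_{\R^n}\left|\frac{f^2(x)}{\alpha}-e^{V(x)-V(x-x_0)}\right|\dd\mu_V(x)\le 40\sqrt{n\,\dL_{\mu_V}(f)}.$$
\item[(ii)] {\rm (Optimality)} There is an absolute constant $c_0>0$ with the following property. For all $n\ge1$ and $\varepsilon>0$ there are a smooth $V$ satisfying \eqref{BE} and a positive log-concave $f$ such that
$$\dL_{\mu_V}(f)\le\varepsilon\quad\text{and}\quad\dist(\nu_f,\mu_V)\ge c_0\min\{1,\sqrt{n\varepsilon}\}.$$
\end{enumerate}
\end{theorem}

The factor $\sqrt n$ comes entirely from the choice of translates as the comparison family. Consider instead the \textit{exponential tilts}
$$\dd\mu_V^a=e^{\la a,x\ra-\Lambda(a)}\dd\mu_V,\qquad \Lambda(a)=\log\int_{\R^n}e^{\la a,x\ra}\dd\mu_V,\qquad a\in\R^n,$$
which coincide with the translates when $\mu_V$ is Gaussian. We write
$$\cR(\nu,\rho)=-2\log\int_{\R^n}\sqrt{\nu\rho}\dd x$$
for the R\'enyi divergence of order $1/2$. It dominates the squared Hellinger distance $\int(\sqrt\nu-\sqrt\rho)^2\dd x$.

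\begin{theorem}\label{T2}{\rm (Dimension-free log-Sobolev stability)}
If $V$ satisfies \eqref{BE}, then for every $f\in W^{1,2}(\R^n,\mu_V)\setminus\{0\}$ there is $a\in\R^n$ such that
$$\cR(\nu_f,\mu_V^a)\le10\,\dL_{\mu_V}(f).$$
In particular,
$$\inf_{\lambda\ge0,\ a\in\R^n}\int_{\R^n}\left(|f|-\lambda e^{\la a,x\ra}\right)^2\dd\mu_V\le10\,\alpha\,\dL_{\mu_V}(f).$$
For the standard Gaussian measure, $10$ can be replaced by $2$ in both estimates.
\end{theorem}

For the Gaussian measure, the second estimate is the theorem of \cite{DEFFL}, of which we get a short new proof. Little is known about the best constant there, see Dovetta and Serra \cite{DS}; two distant Gaussian bumps show that the constant in the first estimate is at least $1$. For non-Gaussian measures, the earlier dimension-free results known to us are in Wasserstein distance. Courtade and Fathi \cite{CF} assume that $\log f$ is Lipschitz, while Fathi and Violo \cite{FV} control the distribution of $f$.

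To prove Theorem \ref{T2} we minimize the deficit penalized by the entropy relative to $\nu_f$. The second variation forces the minimizer to satisfy a Poincar\'e inequality. Selection by penalization goes back to Cicalese and Leonardi \cite{CL}. That a Poincar\'e inequality improves the Gaussian log-Sobolev inequality along the semigroup is due to Fathi, Indrei, and Ledoux \cite{FIL}; we extend this step to all potentials satisfying \eqref{BE}.

\subsection{Talagrand transport inequality}
Let $D(\nu\|\rho)=\int\log(\nu/\rho)\dd\nu$ be the relative entropy and $W_2$ the quadratic Wasserstein distance. If $D(\nu\|\mu_V)<\infty$, the \textit{Talagrand deficit}
$$\dT_{\mu_V}(\nu)=D(\nu\|\mu_V)-\frac c2W_2^2(\nu,\mu_V)$$
is nonnegative, see \cite{BoLe,OV}. Lower bounds in terms of transport costs are given in \cite{FIL} and by Cordero-Erausquin \cite{CE2}. Mikulincer \cite{Mi} obtained dimension-free entropic bounds in the Gaussian case under additional assumptions on $\nu$. The $L^1$-estimates of \cite{KP,MR2} have the same exponents and the same type of constants as above.

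\begin{theorem}\label{T3}{\rm (Talagrand transport inequality)}
\begin{enumerate}
\item[(i)] {\rm (Stability)} If $V$ satisfies \eqref{BE}, then every probability measure $\nu$ with $D(\nu\|\mu_V)<\infty$ satisfies
$$\dist(\nu,\mu_V)\le100\sqrt{n\,\dT_{\mu_V}(\nu)}.$$
\item[(ii)] {\rm (Optimality)} The examples in Theorem {\rm\ref{T1}/(ii)} can be chosen so that also $\dT_{\mu_V}(\nu_f)\le\varepsilon$.
\end{enumerate}
\end{theorem}

The dimension-free counterpart holds with an explicit tilt.

\begin{theorem}\label{T4}{\rm (Dimension-free Talagrand stability)}
Let $V$ satisfy \eqref{BE}, let $D(\nu\|\mu_V)<\infty$, and put $a=c\left(\int x\dd\nu-\int x\dd\mu_V\right)$. Then
$$\int_{\R^n}\left(\sqrt\nu-\sqrt{\mu_V^a}\right)^2\dd x\le46\,\dT_{\mu_V}(\nu).$$
\end{theorem}

As a consequence, the radial estimates of \cite{KP} hold with absolute constants, and evenness is enough.

\begin{corollary}\label{C1}
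If $V$ satisfies \eqref{BE} and $V$, $f$, $\nu$ are even, then
$$\|\nu_f-\mu_V\|_1\le19\sqrt{\dL_{\mu_V}(f)}\quad\text{and}\quad\|\nu-\mu_V\|_1\le14\sqrt{\dT_{\mu_V}(\nu)}.$$
\end{corollary}

\subsection{Brascamp--Lieb inequality}
Let $\rho=e^{-W}$ be a probability density with $\nabla^2W>0$. By the inequality of Brascamp and Lieb \cite{BL},
$$\dB_\rho(q)=\int_{\R^n}\la(\nabla^2W)^{-1}\nabla q,\nabla q\ra\dd\rho-\Var_\rho(q)\ge0.$$
Under mild integrability conditions, subtracting an extremizer $\beta+\la b,\nabla W\ra$ leaves the deficit unchanged and can make $q$ orthogonal to all affine functions. Machado and Ramos \cite{MR1} proved $L^1$-stability with a constant depending only on $n$. The passage from tilts to translates requires the sharp order of this constant.

\begin{theorem}\label{T5}{\rm (Brascamp--Lieb inequality)}
Let $\rho=e^{-W}$ be a probability density with $W\in C^\infty(\R^n)$ and $\nabla^2W>0$. If $q\in C^1(\R^n)\cap L^2(\rho)$ is orthogonal in $L^2(\rho)$ to the affine functions, then
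$$\int_{\R^n}|q|\dd\rho\le2\sqrt{(n+1)\,\dB_\rho(q)}.$$
\end{theorem}

The order $\sqrt n$ is optimal, since any improvement would pass to Theorem \ref{T1}/(i). The proof uses the moment-coordinate computation from OpenAI's preprint on the logarithmic Brunn--Minkowski conjecture \cite{OAI}, in the non-symmetric form of Liu, Sun, and Xiong \cite{LSX}. We apply it in $\R^{n+1}$, to a smoothed epigraph of $W$. The link between that conjecture and stability in the Brunn--Minkowski inequality for symmetric convex bodies was found by Kolesnikov and Milman \cite{KM}. None of the numerical constants above is claimed to be optimal.

Section \ref{S2} collects basic facts on tilts and compares tilts with translates, assuming Theorem \ref{T5}. Section \ref{S3} treats the log-Sobolev inequality and Section \ref{S4} treats Talagrand's inequality. Section \ref{S5}, which is independent of the others, proves Theorem \ref{T5}.

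\section{Preliminaries}\label{S2}

By scaling we assume from now on that $c=1$, and we write $\mu=\mu_V$.

\subsection{Distances and tilts}
For probability densities $\nu,\rho,\sigma$, the Cauchy--Schwarz and Jensen inequalities give
\begin{equation}\label{dist}
\frac14\|\nu-\rho\|_1^2\le\int(\sqrt\nu-\sqrt\rho)^2\dd x\le\cR(\nu,\rho)\le D(\sigma\|\nu)+D(\sigma\|\rho).
\end{equation}
Every tilt $\mu^a$ again satisfies \eqref{BE}, so $\nabla^2\Lambda(a)=\Cov(\mu^a)\le I_n$. Hence $\Theta(a)=\frac12|a|^2-\Lambda(a)$ is convex, $\Theta(0)=0$, and
$$\eta(a):=\frac12\Theta(a)-\Theta\left(\frac a2\right)=\frac{|a|^2}8+\Lambda\left(\frac a2\right)-\frac12\Lambda(a)\ge0.$$
The function $\eta$ does not depend on the choice of the origin. If $\mu$ is centered, then $\Lambda\ge0$ and $\Theta\ge0$, so that $2\eta\le\Theta$.

\subsection{Regular models}\label{reg}
A \textit{regular model} is a probability measure $\mu=e^{-V}{\bf 1}_\Omega\dd x$, where $\Omega$ is a ball, $V\in C^\infty(\overline\Omega)$ and $\nabla^2V\ge I_n$. The preceding remarks apply to it. A regular model and all its tilts satisfy the log-Sobolev and Talagrand inequalities with $c=1$. The Neumann semigroup $P_t$ of $\Delta-\la\nabla V,\nabla\ra$ satisfies
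\begin{equation}\label{sg}
|\nabla P_t\phi|\le e^{-t}P_t|\nabla\phi|,\qquad P_t\phi^2-(P_t\phi)^2\le(1-e^{-2t})P_t|\nabla\phi|^2;
\end{equation}
see \cite{BGL} and \cite[Chapter 3]{Wa}.

Given $V$ as in \eqref{BE}, let $V_k$ be a mollification of $V$ with $|V_k-V|\le1/k$ on the ball $B_k=B(0,k)$. The regular models $\mu_k\propto e^{-V_k}{\bf 1}_{B_k}$ converge to $\mu$ in $L^1$. The same holds for their tilts, locally uniformly in $a$, and $\Lambda_k\to\Lambda$ locally uniformly.

\subsection{From tilts to translates}
We need a standard above-tangent inequality, cf.\ \cite{CE1,CK}.

\begin{lemma}\label{tangent}
Let $\rho=e^{-W}$ be a probability density, where $W\in C^2(\R^n)$ is convex with bounded Hessian. If $\beta\in L^1(\rho)$ and $F>0$ is a continuous function with
$$\log F(y)\le-W(x)-\la\nabla W(x),y-x\ra+\beta(x)\quad\text{for all }x,y\in\R^n,$$
then $\log\int F\dd x\le\int\beta\dd\rho$.
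\end{lemma}

\begin{proof}
Let $B$ be a ball, $Z=\int_BF\dd x$, and let $T$ be the Brenier map from $\rho$ to $F{\bf 1}_B/Z$. The Monge--Amp\`ere equation holds almost everywhere \cite{Mc}, so
$$\log Z=\log F(T)+W+\log\det\nabla T\le-\la\nabla W,T-x\ra+\beta+\tr\nabla T-n.$$
We have $\int\la\nabla W,x\ra\dd\rho=n$. The map $T$ is bounded and its distributional divergence dominates $\tr\nabla T$, so $\int\tr\nabla T\dd\rho\le\int\la\nabla W,T\ra\dd\rho$. Integrate against $\rho$ and let $B$ increase to $\R^n$.
\end{proof}

\begin{proposition}\label{P-tilt}
For every $a\in\R^n$ one has $\dist(\mu^a,\mu)\le17\sqrt{n\,\eta(a)}$. Consequently, for every probability density $\nu$,
\begin{equation}\label{bridge}
\dist(\nu,\mu)^2\le149\,n\left(\cR(\nu,\mu^a)+2\eta(a)\right).
\end{equation}
\end{proposition}

\begin{proof}
Replace the convex function $V-\frac12|x|^2$ by a mollification of its $k$-Lipschitz envelope and let $k\to\infty$. Both sides of the first inequality converge, so we may assume that $V$ is smooth with bounded Hessian.

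Put $\theta(s)=\Theta(sa)$ and $\eta=\eta(a)$. Then $\theta''\ge0$ and $\eta=\frac12\int_0^1\min\{s,1-s\}\theta''(s)\dd s$. Hence there is $t\in[\frac14,\frac34]$ with $\theta''(t)\le\frac{32}3\eta$. The numbers $B_j=\theta(j)-\theta(t)-(j-t)\theta'(t)$, $j=0,1$, are nonnegative, and
$$B_0+B_1=\int_0^ts\,\theta''(s)\dd s+\int_t^1(1-s)\theta''(s)\dd s\le6\eta.$$
Let $\rho=\mu^{ta}=e^{-W}$ have barycenter $m$ and covariance $\Sigma$, and set
$$b=\Sigma a,\qquad q(x)=\la a,x-m\ra-\la b,\nabla W(x)\ra.$$
Integration by parts shows that $q$ is orthogonal to the affine functions and that
$$\dB_\rho(q)=\int\la(\nabla^2W)^{-1}a,a\ra\dd\rho-\la\Sigma a,a\ra\le|a|^2-\la\Sigma a,a\ra=\theta''(t).$$
By Theorem \ref{T5}, $\int q_+\dd\rho=\int q_-\dd\rho\le\sqrt{(n+1)\theta''(t)}\le\sqrt{64n\eta/3}$.

Fix $j\in\{0,1\}$, and put $\lambda=j-t$ and $F_j(y)=\mu^{ja}(y+\lambda b)$. Since $\nabla^2W\ge I_n$, for all $x,z$ we have
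$$-W(z)+\lambda\la a,z\ra\le-W(x)-\la\nabla W(x),z-x\ra+\lambda\la a,x\ra+\tfrac12\lambda^2|a|^2.$$
Also $B_j=\frac12\lambda^2|a|^2-\Lambda(ja)+\Lambda(ta)+\lambda\la a,m\ra$. Taking $z=y+\lambda b$, we get
$$\log F_j(y)\le-W(x)-\la\nabla W(x),y-x\ra+\lambda q(x)+B_j.$$
Thus Lemma \ref{tangent} applies to $F=\max\{\rho,F_j\}$ with $\beta=(\lambda q)_++B_j$, and yields
$$\log\left(1+\tfrac12\|F_j-\rho\|_1\right)\le|j-t|\sqrt{64n\eta/3}+B_j.$$
Since $\log(1+s)\ge2s/3$ on $[0,1]$, summing over $j$ gives
$$\|\mu^a-\mu(\cdot-b)\|_1=\|F_1-F_0\|_1\le14\sqrt{n\eta}+18\eta.$$
This proves the first claim if $\eta\le1/36$; otherwise the claim is trivial. Finally, \eqref{dist} gives $\dist(\nu,\mu)\le2\sqrt{\cR(\nu,\mu^a)}+17\sqrt{n\eta}$, and \eqref{bridge} follows by the Cauchy--Schwarz inequality.
\end{proof}

\section{Bakry--\'Emery log-Sobolev inequality: proof of Theorems \ref{T1} and \ref{T2}}\label{S3}

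For a probability measure $\sigma=h\mu$ we write
$$H(\sigma)=D(\sigma\|\mu),\qquad I(\sigma)=4\int|\nabla\sqrt h|^2\dd\mu,\qquad\delta(\sigma)=\tfrac12I(\sigma)-H(\sigma),$$
so that $\delta(\nu_f)=\dL_\mu(f)$.

\subsection{A selection principle}

\begin{lemma}\label{select}
Let $\mu$ be a regular model on $\Omega$, or the standard Gaussian measure on $\Omega=\R^n$. Let $\nu\ll\mu$ be a probability measure with bounded support and $I(\nu)<\infty$. Then there is a probability measure $\sigma$ with $I(\sigma)<\infty$ such that
\begin{gather}
\delta(\sigma)+\tfrac12D(\sigma\|\nu)\le\delta(\nu),\label{sel1}\\
\Var_\sigma(\phi)\le2\int|\nabla\phi|^2\dd\sigma\quad\text{for all }\phi\in C^1(\overline\Omega).\label{sel2}
\end{gather}
\end{lemma}

\begin{proof}
We minimize $\mathcal F(\sigma)=\delta(\sigma)+\frac12D(\sigma\|\nu)$ over probability measures $\sigma=u^2\mu\ll\nu$ with $0\le u\in W^{1,2}$. All competitors live in a fixed ball, on which $\mu$ is comparable to Lebesgue measure. By the Jensen and Sobolev inequalities, $H(\sigma)\le C+C\log(1+I(\sigma))$. So a minimizing sequence is bounded in $W^{1,2}$, and a subsequence converges weakly in $W^{1,2}$ and strongly in $L^p$ for some $p>2$. Along it $H$ converges, while $I$ and $D(\cdot\|\nu)$ are lower semicontinuous. Hence a minimizer $\sigma$ exists, and \eqref{sel1} is the inequality $\mathcal F(\sigma)\le\mathcal F(\nu)$.

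Let $\int\phi\dd\sigma=0$ and $\sigma_\pm=(1\pm t\phi)\sigma$ for small $t$. Direct computation gives
$$\frac{I(\sigma_+)+I(\sigma_-)}2-I(\sigma)=t^2\int\frac{|\nabla\phi|^2}{1-t^2\phi^2}\dd\sigma.$$
For both $H$ and $D(\cdot\|\nu)$, the same second difference equals $\frac{t^2}2\int\phi^2\dd\sigma+O(t^4)$. By minimality, $\frac12\int|\nabla\phi|^2\dd\sigma-\frac14\int\phi^2\dd\sigma\ge0$, which is \eqref{sel2}.
\end{proof}

\subsection{Dimension-free stability (Theorem \ref{T2})}

\begin{lemma}\label{flow}
Let $\mu$ be a regular model, and let the probability measure $\sigma=h\mu$ satisfy $I(\sigma)<\infty$ and \eqref{sel2}. Then there is $a\in\R^n$ with $D(\sigma\|\mu^a)+2\eta(a)\le10\,\delta(\sigma)$.
\end{lemma}

\begin{proof}
We may assume that $\mu$ is centered. For $t>0$ the function $h_t=P_th$ is smooth and positive on $\overline\Omega$. Let $H_t,I_t,\delta_t$ be the values of $H,I,\delta$ at $\sigma_t=h_t\mu$, and set
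$$m_t=\int x\dd\sigma_t,\qquad b_t=\int\nabla\log h_t\dd\sigma_t,\qquad p_t=b_t-m_t,\qquad J_t=I_t-|b_t|^2.$$
Integration by parts gives $H_t'=-I_t$ and $m_t'=-b_t$. In Bochner's formula the boundary term has a favorable sign because $\Omega$ is convex, so
$$I_t'\le-2I_t-2\int\|\nabla^2\log h_t\|_{\rm HS}^2\dd\sigma_t.$$
By \eqref{sg} and \eqref{sel2},
$$\Var_{\sigma_t}(\phi)=\int\left(P_t\phi^2-(P_t\phi)^2\right)\dd\sigma+\Var_\sigma(P_t\phi)\le(1+e^{-2t})\int|\nabla\phi|^2\dd\sigma_t.$$
Applying this to the components of $\nabla\log h_t$, we obtain $0\le J_t\le-2\delta_t'$. Moreover, $I_t\le I_0$ by \eqref{sg}, while $H_t\to H_0$ and $m_t\to m_0$ as $t\to0$. Therefore
\begin{equation}\label{J}
0\le\delta_t\le\delta_0,\qquad\int_0^\infty J_t\dd t\le2\delta_0.
\end{equation}

For $z\in\R^n$, the log-Sobolev inequality for the tilt $\mu^z$, applied to $\sigma_t$, reads
$$H_t-\la z,m_t\ra+\Lambda(z)\le\tfrac12I_t-\la z,b_t\ra+\tfrac12|z|^2.$$
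Equivalently,
\begin{equation}\label{Lam}
\Lambda(z)\le\tfrac12|z|^2-\la z,p_t\ra+\delta_t.
\end{equation}
Since $\Lambda\ge0$, the choice $z=p_t$ gives $|p_t|^2\le2\delta_0$ for all $t>0$.

By \eqref{J} there is $s\in(0,\frac12]$ with $J_s\le4\delta_0$. Let $E(t)=H_t-\frac12|m_t+p_s|^2$. Then $E'(t)=-I_t+\la m_t+p_s,b_t\ra$. Since $m_t+p_s-b_t=p_s-p_t$, polarization gives
$$-E'(t)-E(t)=\delta_t+\tfrac12J_t+\tfrac12|p_s-p_t|^2\le5\delta_0+\tfrac12J_t.$$
At the endpoint, $E(s)=\frac12J_s-\delta_s\le2\delta_0-\delta_s$. We multiply the differential inequality by $e^t$, integrate over $(0,s)$ and use \eqref{J}, to find
$$E(0)\le2\sqrt e\,\delta_0-\delta_s+5(\sqrt e-1)\delta_0+\sqrt e\,\delta_0\le9\delta_0-\delta_s.$$
Take $a=m_0+p_s$. By \eqref{Lam} with $z=a/2$ and $t=s$,
\begin{align*}
D(\sigma\|\mu^a)+2\eta(a)&=H_0-\la a,m_0\ra+\tfrac14|a|^2+2\Lambda(a/2)\\
&\le H_0-\tfrac12|a|^2+2\delta_s=E(0)+2\delta_s\le10\delta_0.\qedhere
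\end{align*}
\end{proof}

\begin{proposition}\label{P-LSI}
If $V$ satisfies \eqref{BE} and $f\in W^{1,2}(\R^n,\mu)\setminus\{0\}$, then for some $a\in\R^n$,
$$\cR(\nu_f,\mu^a)+2\eta(a)\le10\,\dL_\mu(f).$$
\end{proposition}

\begin{proof}
For a regular model, take $\sigma$ from Lemma \ref{select} with $\nu=\nu_f$, and $a$ from Lemma \ref{flow}. By \eqref{dist} and \eqref{sel1},
$$\cR(\nu_f,\mu^a)+2\eta(a)\le D(\sigma\|\nu_f)+10\,\delta(\sigma)\le10\,\delta(\nu_f).$$
In general, apply this to the models $\mu_k$ of \S\ref{reg} and the same $f$, obtaining vectors $a_k$. The deficits converge, and the probability measures $\nu_k\propto f^2\mu_k$ converge to $\nu_f$ in $L^1$.

For each $r>0$ and all large $k$ we have $\Lambda_k(a)\ge(r+1)|a|-C_r$, hence $\mu_k^{a}(B_r)\le e^{C_r-|a|}$. If $|a_k|\to\infty$ along a subsequence, then $\int\sqrt{\nu_k\mu_k^{a_k}}\dd x\to0$, which contradicts the bound on $\cR(\nu_k,\mu_k^{a_k})$. So $(a_k)$ is bounded, and any limit point has the required property.
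\end{proof}

This gives the first estimate of Theorem \ref{T2}. The second follows by projecting $|f|$ in $L^2(\mu)$ onto the line spanned by $e^{\la a,x\ra/2}$: the squared distance equals $\alpha(1-e^{-\cR(\nu_f,\mu^a)})$.

Now let $\mu=\gamma$ be the standard Gaussian measure. By density and the same compactness argument, we may assume $f\in C_c^\infty(\R^n)$. Take $\sigma$ from Lemma \ref{select}, and let $m$ be its barycenter. By \cite[Theorem 1]{FIL}, a centered measure satisfying \eqref{sel2} obeys $H\le(1-\log2)I\le I/3$, and so $H\le2\delta$. The Gaussian deficit is translation invariant, whence $D(\sigma\|\gamma^m)\le2\delta(\sigma)$. Now \eqref{dist} and \eqref{sel1} give $\cR(\nu_f,\gamma^m)\le2\delta(\nu_f)$. Theorem \ref{T2} is proved.

\subsection{Stability in $L^1$ (Theorem \ref{T1}/(i))}
By Proposition \ref{P-LSI} and \eqref{bridge},
$$\dist(\nu_f,\mu)^2\le1490\,n\,\dL_\mu(f),$$
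which proves Theorem \ref{T1}/(i).

For the first part of Corollary \ref{C1}, let $V$ and $f$ be even, and let $d_H$ be the Hellinger distance. With $a$ from Theorem \ref{T2}, symmetry gives $d_H(\nu_f,\mu^{\pm a})^2\le10\,\dL_\mu(f)$. Since
$$\int\sqrt{\mu\mu^a}\dd x=e^{\Lambda(a/2)-\Lambda(a)/2}\ge e^{-\Lambda(a)}=\int\sqrt{\mu^a\mu^{-a}}\dd x,$$
we have $d_H(\mu,\mu^a)\le d_H(\mu^a,\mu^{-a})$. Thus $\|\nu_f-\mu\|_1\le2d_H(\nu_f,\mu)\le6\sqrt{10\,\dL_\mu(f)}$, as required.

\subsection{Optimality (Theorems \ref{T1}/(ii) and \ref{T3}/(ii))}\label{opt}
For $n\le2$ we use Gaussian perturbations, as in \cite{KP}. Let $\mu=\gamma$, $f=e^{-tx_1^2/4}$ and $t=\min\{1,\sqrt\varepsilon\}$. Both deficits are at most $t^2$. Among the translates of $\gamma$, the centered one gives the largest mass to the slab $\{|x_1|\le1\}$, and $\nu_f$ exceeds this mass by at least $t/10$. This settles the case $n\le2$.

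Let $n\ge3$. The example uses a hard boundary, as do the boxes of Harutyunyan \cite{Ha} for the Brunn--Minkowski inequality. Write $x=(r,y)\in\R\times\R^{n-1}$ and $e=(1,0)$, and consider
$$K=\{|y|\le r\},\qquad\mu_*\propto e^{-(r-n)^2/2}\,{\bf 1}_K.$$
For $s\ge0$, the $r$-marginal of the tilt $\mu_*^{se}$ is $\omega_s\propto r^{n-1}e^{-(r-n-s)^2/2}$ on $(0,\infty)$.

\smallskip
\textit{Step 1: the variance.} The function $\omega_s(r)/r^{n-1}$ increases on $(0,n)$. Hence $\int r^{-2}\dd\omega_s$ is at most the average of $r^{-2}$ against $r^{n-1}\dd r$ on $(0,n)$, which is $\frac1{n(n-2)}$. The Fisher information of $\omega_s$ equals $1+(n-1)\int r^{-2}\dd\omega_s$. By the Cram\'er--Rao inequality,
\begin{equation}\label{CR}
1-\Var_{\omega_s}(r)\le\frac{n-1}{n(n-2)}\le\frac2n.
\end{equation}
For $s\le1$, integration by parts also gives $\int r\dd\omega_s=n+s+(n-1)\int r^{-1}\dd\omega_s\le2n$.

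\smallskip
\textit{Step 2: the distance.} We claim that
\begin{equation}\label{low}
\dist(\mu_*^{te},\mu_*)\ge t/2400\quad\text{for }0<t\le1.
\end{equation}
The mode of $\omega_0$ exceeds $n$, and $(\log\omega_0)''\ge-2$ on $[n,\infty)$; thus $\omega_0\le2$. If $M$ is the median of $\omega_0$, then $\omega_0([M+\frac18,\infty))\ge\frac14$, and so
$$\frac{\omega_t([M,\infty))}{\omega_t((0,M))}\ge2\int_M^\infty e^{t(r-M)}\dd\omega_0\ge1+\frac t{16}.$$
It follows that $\omega_t([M,\infty))\ge\frac12+\frac t{66}$.

Fix $x_0=(r_0,y_0)$. If $r_0\le t/200$, then $\mu_*(\cdot-x_0)$ gives mass at most $\frac12+\frac t{100}$ to $\{r\ge M\}$. The two measures then differ by at least $t/200$ on this set.

If $r_0>t/200$, we use the set $K+x_0$, which carries $\mu_*(\cdot-x_0)$. At height $r$ it covers at most the fraction $(1-r_0/r)_+^{n-1}$ of the slice of $K$. For $r\le4n$ this fraction is at most $e^{-t/1200}$, and $\omega_t((0,4n])\ge\frac12$ by Markov's inequality. So $\mu_*^{te}$ gives mass at least $\frac12(1-e^{-t/1200})\ge t/4800$ to the complement of $K+x_0$. This proves \eqref{low}.

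\smallskip
\textit{Step 3: the deficits.} Let $\mu$ satisfy \eqref{BE}, and put $\theta(s)=\Theta(se)$ and $f=e^{tr/2}$, so that $\nu_f=\mu^{te}$. Then
$$\dL_\mu(f)=t\theta'(t)-\theta(t)=\int_0^ts\,\theta''(s)\dd s.$$
If $\ell$ is the difference of the means of $r$ under $\nu_f$ and $\mu$, then $\frac12W_2^2(\nu_f,\mu)\ge\frac12\ell^2\ge t\ell-\frac12t^2$. Hence
$$\dT_\mu(\nu_f)\le\theta(t)-t\theta'(0)=\int_0^t(t-s)\theta''(s)\dd s.$$
Here $\theta''(s)=1-\Var_{\mu^{se}}(r)$.

Let $U_k$ be the mollification at scale $1/k$, by an even kernel, of $k$ times the Euclidean distance to $K$. Put
$$V_k(r,y)=\frac{(r-n)^2}2+\frac{|y|^2}{2k^2}+U_k(r,y).$$
By dominated convergence, the normalized measures $e^{sr-V_k}$ converge to $\mu_*^{se}$ in $L^1$, together with the variance of $r$, uniformly for $s\in[0,1]$. The potential $V(r,y)=V_k(r,ky)+{\rm const}$ satisfies \eqref{BE} with $c=1$. This linear change of variables affects neither $\theta$ nor the distance to translates. By \eqref{CR} and \eqref{low}, for large $k$ both deficits are at most $2t^2/n$, while $\dist(\nu_f,\mu_V)\ge t/4800$. The choice $t=\min\{1,\sqrt{n\varepsilon/2}\}$ completes the proof.

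\section{Talagrand transport inequality: proof of Theorems \ref{T3} and \ref{T4}}\label{S4}

\subsection{Dimension-free stability (Theorem \ref{T4})}
Let $\Phi(s)=\sqrt{1+s^2}-1$. This function is convex, and $s\mapsto\Phi(\sqrt s)$ is concave on $[0,\infty)$.

\begin{lemma}\label{MP}
If $\mu$ is a regular model, $w\in C^1(\overline\Omega;\R^d)$ and $\int w\dd\mu=0$, then
$$\int\Phi(|w|)\dd\mu\le\frac{\pi^2}4\int\Phi(\|\nabla w\|_{\rm HS})\dd\mu.$$
\end{lemma}

\begin{proof}
By Caffarelli's theorem \cite{Ca2}, $\mu$ is the image of $\gamma$ under a $1$-Lipschitz map $S$. Put $\tilde w=w\circ S$, and let $X,Y$ be independent with law $\gamma$. The Maurey--Pisier inequality \cite{Pi} gives $\mathbb E\,\Phi(|\tilde w(X)|)\le\mathbb E\,\Phi(\frac\pi2|\nabla\tilde w(X)Y|)$. By concavity of $\Phi(\sqrt{\cdot})$, the right side is at most $\frac{\pi^2}4\mathbb E\,\Phi(\|\nabla\tilde w(X)\|_{\rm HS})$. Finally, $\|\nabla\tilde w\|_{\rm HS}\le\|\nabla w\|_{\rm HS}\circ S$.
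\end{proof}

\begin{proposition}\label{P-Tal}
Under the assumptions of Theorem {\rm\ref{T4}},
$$\int\sqrt{\nu\mu^a}\dd x\ge\left(1-23\,\dT_\mu(\nu)\right)e^{\eta(a)}.$$
\end{proposition}

\begin{proof}
Take the models $\mu_k$ of \S\ref{reg}. Truncating and mollifying $\nu/\mu$, we find probability densities $\nu_k$, smooth and positive on $\overline{B_k}$, such that $\nu_k\to\nu$ in $L^1$ and $D(\nu_k\|\mu_k)\to D(\nu\|\mu)$. Their second moments are bounded, so the barycenters converge, and $W_2$ is lower semicontinuous. Thus we may assume that $\mu$ is a centered regular model and $\nu=h\mu$, with $h$ smooth and positive on $\overline\Omega$. Write $\delta=\dT_\mu(\nu)$; we may assume $\delta<1/23$.

\smallskip
\textit{Step 1: the displacement is almost constant.} This step follows the transport argument of \cite{CE1,CE2}. The Brenier map $T=x+\nabla g$ from $\mu$ to $\nu$ is a smooth diffeomorphism of $\overline\Omega$, see \cite{Ca1,Ur}. Let $\kappa_i>-1$ be the eigenvalues of $\nabla^2g$. By the Monge--Amp\`ere equation and the convexity of $V-\frac12|x|^2$,
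$$\log h(T)=V(T)-V-\sum_i\log(1+\kappa_i)\ge\la\nabla V,\nabla g\ra+\tfrac12|\nabla g|^2-\sum_i\log(1+\kappa_i).$$
On $\partial\Omega$ the vector $\nabla g=T-x$ has nonpositive outer normal component, so $\int\la\nabla V,\nabla g\ra\dd\mu\ge\int\Delta g\dd\mu$. Therefore
$$\delta\ge\int\sum_i\left(\kappa_i-\log(1+\kappa_i)\right)\dd\mu\ge\frac1{\sqrt2}\int\Phi(\|\nabla^2g\|_{\rm HS})\dd\mu.$$
Here we used $\Phi(s)\le\sqrt2\,(s-\log(1+s))$ for $s>-1$, and the subadditivity of $\Phi(\sqrt{\cdot})$.

We have $a=\int\nabla g\dd\mu$. So $u=g-\la a,x\ra-\int g\dd\mu$ and $\nabla u$ both have mean zero. Two applications of Lemma \ref{MP} give
\begin{equation}\label{u}
\int\Phi(|\nabla u|)\dd\mu\le\frac72\,\delta,\qquad\int\Phi(|u|)\dd\mu\le9\delta.
\end{equation}

\smallskip
\textit{Step 2: the density.} Let $\psi(y)=\min_{x\in\overline\Omega}\{g(x)+\frac12|x-y|^2\}$, so that $\psi(T)=g+\frac12|\nabla g|^2$. The dual form of Talagrand's inequality \cite{BG} states that $\int e^\psi\dd\mu\le\exp\int g\dd\mu$. Consequently, the function $r=\log h(T)-\psi(T)+\int g\dd\mu$ satisfies
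$$\int r\dd\mu=\delta,\qquad\int e^{-r}\dd\mu\le1.$$
The nonnegative function $e^{-r}-1+r$ therefore has integral at most $\delta$. It is also at least $-r-1$, so
\begin{equation}\label{r}
\int_Er\dd\mu\ge-\delta-\mu(E)\quad\text{for every Borel set }E.
\end{equation}
By the definitions of $r$ and $u$,
$$\log\frac{\nu}{\mu^a}(T)=r+u+\tfrac12|\nabla u|^2-\Theta(a).$$
Let $E=\{|\nabla u|>1\}$. We use in turn $e^{-s}\ge1-s$, the estimate \eqref{r}, and $|u|\le1+\Phi(|u|)$:
\begin{align*}
e^{-\Theta(a)/2}\int\sqrt{\nu\mu^a}\dd x&=\int\exp\left(-\frac{r+u}2-\frac{|\nabla u|^2}4\right)\dd\mu\\
&\ge1-\mu(E)-\frac\delta2+\frac12\int_E(r+u)\dd\mu-\frac14\int_{\Omega\setminus E}|\nabla u|^2\dd\mu\\
&\ge1-\delta-2\int\min\{1,|\nabla u|^2\}\dd\mu-\frac12\int\Phi(|u|)\dd\mu.
\end{align*}
Since $\min\{1,s^2\}\le(1+\sqrt2)\Phi(s)$, the last line is at least $1-23\delta$ by \eqref{u}. It remains to recall that $\Theta(a)\ge2\eta(a)$.
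\end{proof}

As $\eta\ge0$, Theorem \ref{T4} follows. In the even case $a=0$, and \eqref{dist} gives the second part of Corollary \ref{C1}.

\subsection{Stability in $L^1$ (Theorem \ref{T3})}
Let $\delta=\dT_\mu(\nu)$. If $\delta>1/46$, part (i) is trivial. Otherwise Proposition \ref{P-Tal} gives
$$\cR(\nu,\mu^a)+2\eta(a)\le-2\log(1-23\delta)\le64\delta,$$
and \eqref{bridge} yields $\dist(\nu,\mu)^2\le149\cdot64\,n\delta\le10^4n\delta$. Part (ii) was proved in \S\ref{opt}.

\section{Brascamp--Lieb inequality: proof of Theorem \ref{T5}}\label{S5}

\subsection{A second-order estimate}

\begin{proposition}\label{P-2nd}
Let $\m=e^{-P}$ be a probability density on $\R^N$, with $P$ smooth and $\nabla^2P>0$. Let $g\in C^1\cap L^2(\m)$ be orthogonal to the affine functions, and let $G\in C^2\cap L^2(\m)$ satisfy $-\nabla^2P\le\nabla^2G\le\nabla^2P$. Then
$$\left(\int Gg\dd\m\right)^2\le N\,\dB_\m(g).$$
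\end{proposition}

Steps 1--3 below are the moment-coordinate argument of \cite{OAI,LSX}. We claim no novelty for them and include the details for completeness.

\begin{proof}
Assume first that $\nabla^2P\ge\kappa I_N$ for some $\kappa>0$, and translate so that $\m$ is centered. Integrals are taken against $\m$, and repeated indices are summed.

\smallskip
\textit{Step 1: moment coordinates.} There is a smooth convex function $\varphi$ with positive and bounded Hessian such that $y\mapsto x=\nabla\varphi(y)$ is a diffeomorphism of $\R^N$ pushing $e^{-\varphi}\dd y$ forward to $\m$. This comes from \cite{BB,CK,Kl}; see \cite[Lemma 3.1]{LSX} for this exact statement, and also \cite[Corollary 2.4]{Fa}.

Put $\tau(x)=\nabla^2\varphi(y)$, $\partial_i=\partial/\partial x_i$ and $Y_i=\partial/\partial y_i=\tau_{ij}\partial_j$. The adjoints in $L^2(\m)$ are $\partial_i^*=\partial_iP-\partial_i$ and $Y_i^*=x_i-Y_i$. They satisfy
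$$Y_i^*F=\partial_j^*(\tau_{ij}F),\qquad[\partial_k,\partial_j^*]=\partial_j\partial_kP,\qquad[Y_k,Y_j^*]=\tau_{jk}.$$
Let $A=Y_i^*\partial_i=\partial_i^*Y_i$. For $v\in C_c^\infty(\R^N)$ define
$$B=\nabla^2v,\qquad Z=B\tau,\qquad M=\tau B\tau,\qquad X_i=\partial_j^*M_{ij}.$$
Since $Z_{ki}=Y_i\partial_kv$, the commutation rules give $X_i=Y_k^*Z_{ki}=Y_i(A-1)v$. Hence $\partial_i^*X_i=A(A-1)v$, and
\begin{equation}\label{pair}
\int F\,A(A-1)v=\int\la\nabla F,X\ra=\int\tr(M\nabla^2F)\quad\text{for all }F\in C^2(\R^N).
\end{equation}

\smallskip
\textit{Step 2: the tensor inequality.} We claim that
\begin{equation}\label{tensor}
\int\tr\left((\nabla X)^2\right)\ge Q:=\int\tr(\nabla^2P\,M\tau^{-1}M).
\end{equation}
The matrix $S_{ij}=Y_jX_i=Y_jY_i(A-1)v$ is symmetric, and $\nabla X=S\tau^{-1}$. Thus
$$\tr\left((\nabla X)^2\right)=\|\tau^{-1/2}S\tau^{-1/2}\|_{\rm HS}^2\ge2\tr(SB)-\tr(MB).$$
We compute $\int\tr(SB)$ in two ways. From $S_{ij}=Y_k^*Y_jZ_{ki}+M_{ij}$ we get
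$$\int\tr(SB)=\int Y_jZ_{ki}\,Y_kB_{ij}+\int\tr(MB).$$
From $\tr(SB)=\partial_kX_i\,Z_{ik}$ and $\partial_kX_i=\partial_j^*\partial_kM_{ij}+(\partial_j\partial_kP)M_{ij}$ we get
$$\int\tr(SB)=\int\partial_kM_{ij}\,\partial_jZ_{ik}+Q.$$
Adding these, we see that it suffices to prove that
$$J:=Y_jZ_{ki}\,Y_kB_{ij}+\partial_kM_{ij}\,\partial_jZ_{ik}\ge0.$$
This scalar is invariant under dual linear changes of $x$ and $y$. At a given point we may therefore assume $\tau=I_N$ and $B={\rm diag}(\beta_i)$. There $C_{ijk}=\partial_k\tau_{ij}$ is the third derivative of $\varphi$, so it is fully symmetric, as is $v_{ijk}=\partial_i\partial_j\partial_kv$. We find
\begin{align*}
J&=\sum_{i,j,k}\Big[(v_{ijk}+\beta_kC_{ijk})v_{ijk}+\big(v_{ijk}+(\beta_i+\beta_j)C_{ijk}\big)(v_{ijk}+\beta_iC_{ijk})\Big]\\
&=\sum_{i,j,k}\left[2\Big(v_{ijk}+\frac{\beta_i+\beta_j+\beta_k}3C_{ijk}\Big)^2+\frac{(\beta_i-\beta_j)^2+(\beta_j-\beta_k)^2+(\beta_k-\beta_i)^2}{18}C_{ijk}^2\right],
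\end{align*}
where the second line follows by symmetrizing in $i,j,k$. This proves \eqref{tensor}.

\smallskip
\textit{Step 3: density.} We claim that $g$ is an $L^2(\m)$-limit of functions $A(A-1)v$ with $v\in C_c^\infty$. It suffices to show that every $F$ with $\|F\|_2=1$ that is orthogonal to all these functions is affine. Such an $F$ is smooth by elliptic regularity.

Write $|\xi|_\tau^2=\la\tau\xi,\xi\ra$ for vectors and $|B|_\tau^2=\tr(\tau B\tau B)$ for symmetric matrices. Let $\chi$ be a standard cutoff between the balls of radii $R$ and $2R$, where $R\ge1$. Since $\tau$ is bounded, $|\nabla\chi|_\tau+|\nabla^2\chi|_\tau\le C/R$. Put
$$a_R=\big\|\chi^2|\nabla^2F|_\tau\big\|_2,\qquad b_R=\big\|\chi|\nabla F|_\tau\big\|_2.$$
Taking $v=\chi^4F$ in \eqref{pair} gives $a_R\le C(1+b_R)/R$. For $w=\chi^2F$, identity \eqref{pair} gives $\|Aw\|_2^2-\int wAw=\int|\nabla^2w|_\tau^2$. Hence
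$$\|Aw\|_2\le1+\big\||\nabla^2w|_\tau\big\|_2\le1+C(1+b_R)/R.$$
Finally,
$$b_R^2=\int FAw-2\int\chi F\la\tau\nabla\chi,\nabla F\ra\le1+C(1+b_R)/R.$$
So $b_R$ stays bounded and $a_R\to0$ as $R\to\infty$. Thus $\nabla^2F=0$.

\smallskip
\textit{Step 4: the deficit.} Let $g_v=A(A-1)v=\partial_i^*X_i$. The commutation rule gives
$$\int g_v^2=\int\tr\left((\nabla X)^2\right)+\int\la\nabla^2P\,X,X\ra.$$
We also have the pointwise bound $\la(\nabla^2P)^{-1}\nabla g,\nabla g\ra\ge2\la\nabla g,X\ra-\la\nabla^2P\,X,X\ra$. Together with \eqref{tensor}, these yield
\begin{equation}\label{def}
\dB_\m(g)\ge Q-\|g-g_v\|_2^2.
\end{equation}
Write $\nabla^2G=(\nabla^2P)^{1/2}O(\nabla^2P)^{1/2}$ with $\|O\|_{\rm op}\le1$. Then
$$|\tr(M\nabla^2G)|\le\|\tau^{-1/2}M(\nabla^2P)^{1/2}\|_{\rm HS}\,\|(\nabla^2P)^{1/2}\tau^{1/2}\|_{\rm HS}.$$
Moreover, $\int\tr(\tau\nabla^2P)=\int Y_i\partial_iP=\int\la x,\nabla P\ra=N$. This integration by parts is justified by cutoffs, because $\tau$ is bounded and $(1+|x|)|\nabla P|\in L^1(\m)$. By \eqref{pair} and the Cauchy--Schwarz inequality, $(\int Gg_v)^2\le NQ$. We combine this with \eqref{def} and let $g_v\to g$.

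\smallskip
\textit{Step 5: general $P$.} Let $\m_\kappa\propto e^{-\kappa|x|^2/2}\m$, and let $\ell_\kappa$ be the projection of $g$ onto the affine functions in $L^2(\m_\kappa)$. All moments of $\m$ are finite, so the coefficients of $\ell_\kappa$ are $O(\kappa)$. Hence
$$\la(\nabla^2P+\kappa I_N)^{-1}\nabla\ell_\kappa,\nabla\ell_\kappa\ra=O(\kappa)$$
uniformly on $\R^N$, and $\limsup_{\kappa\to0}\dB_{\m_\kappa}(g-\ell_\kappa)\le\dB_\m(g)$. Apply the case already proved to $\m_\kappa$, $g-\ell_\kappa$ and $G$, and let $\kappa\to0$.
\end{proof}

\subsection{Lifting to the epigraph (Theorem \ref{T5})}
The functions $G$ allowed in Proposition \ref{P-2nd} are too few to detect the $L^1$-norm. We gain enough of them by adding one variable. We may assume $\dB_\rho(q)<\infty$. For $\varepsilon>0$ and $(x,s)\in\R^n\times\R$, put
$$\xi=\exp\frac{W(x)-s}\varepsilon,\qquad P(x,s)=s+\xi+{\rm const},$$
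where the constant makes $\m=e^{-P}$ a probability density. We have $s=W(x)-\varepsilon\log\xi$. Under $\m$, the variables $x$ and $\xi$ are independent, $x$ has law $\rho$, and $\xi$ has density proportional to $\xi^{\varepsilon-1}e^{-\xi}$. In particular,
$$\mathbb E\,\xi=\varepsilon,\qquad\mathbb E\,\xi^2=\varepsilon(1+\varepsilon),\qquad\Cov(\xi,\log\xi)=1.$$
For a vector $(X,X_0)\in\R^n\times\R$, write $\zeta=\la\nabla W,X\ra-X_0$. The quadratic form of $\nabla^2P$ is
\begin{equation}\label{hess}
\xi\left(\frac{\zeta^2}{\varepsilon^2}+\frac{\la\nabla^2W\,X,X\ra}\varepsilon\right),
\end{equation}
which is positive definite.

Let $\beta=-\int qW\dd\rho$, $F=q-\beta$, and $g=F(x)\xi/\varepsilon+\beta$. Then $g$ has mean zero and $\Cov_\m(g,x)=\Cov_\rho(q,x)=0$. Also
$$\Cov_\m(g,s)=\int qW\dd\rho+\beta\Cov(\xi,\log\xi)=0.$$
So $g$ is orthogonal to the affine functions on $\R^{n+1}$. Its derivative along $(X,X_0)$ is $\frac\xi\varepsilon(\la\nabla q,X\ra+F\zeta/\varepsilon)$, and \eqref{hess} gives
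$$\la(\nabla^2P)^{-1}\nabla g,\nabla g\ra=\frac\xi\varepsilon\la(\nabla^2W)^{-1}\nabla q,\nabla q\ra+\frac{\xi F^2}{\varepsilon^2}.$$
On the other hand, $\Var_\m(g)=\frac1\varepsilon\int F^2\dd\rho+\Var_\rho(q)$. The terms of order $1/\varepsilon$ cancel, so that
$$\dB_\m(g)=\dB_\rho(q)\quad\text{for every }\varepsilon>0.$$

Fix $z\in C_c^\infty(\R^n)$ with $\max|z|<1$, and let $G=z(x)\xi$. The quadratic form of $\nabla^2G-z\nabla^2P$ is
$$\xi\left(\frac{2\zeta\la\nabla z,X\ra}\varepsilon+\la\nabla^2z\,X,X\ra\right).$$
The matrix $\nabla^2W$ is uniformly positive on the support of $z$. Hence, for $\varepsilon\le1$, this form is bounded in absolute value by $C\sqrt\varepsilon$ times \eqref{hess}, with $C$ depending only on $z$ and $W$. For small $\varepsilon$ we thus have $-\nabla^2P\le\nabla^2G\le\nabla^2P$. Proposition \ref{P-2nd} with $N=n+1$ gives
$$\left|(1+\varepsilon)\int zF\dd\rho+\varepsilon\beta\int z\dd\rho\right|=\left|\int Gg\dd\m\right|\le\sqrt{(n+1)\,\dB_\rho(q)}.$$
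Letting $\varepsilon\to0$ and then taking the supremum over $z$, we obtain
$$\int|q-\beta|\dd\rho\le\sqrt{(n+1)\,\dB_\rho(q)}.$$
Since $q$ has mean zero, $|\beta|\le\int|q-\beta|\dd\rho$, and Theorem \ref{T5} follows. \qed

\begin{thebibliography}{99}

\bibitem{BaEm} D. Bakry, M. \'Emery, \textit{Diffusions hypercontractives}, S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985, 177--206.

\bibitem{BGL} D. Bakry, I. Gentil, M. Ledoux, \textit{Analysis and geometry of Markov diffusion operators}, Springer, 2014.

\bibitem{BB} R. Berman, B. Berndtsson, \textit{Real Monge--Amp\`ere equations and K\"ahler--Ricci solitons on toric log Fano varieties}, Ann. Fac. Sci. Toulouse Math. 22 (2013), 649--711.

\bibitem{BE} G. Bianchi, H. Egnell, \textit{A note on the Sobolev inequality}, J. Funct. Anal. 100 (1991), 18--24.

\bibitem{BG} S. Bobkov, F. G\"otze, \textit{Exponential integrability and transportation cost related to logarithmic Sobolev inequalities}, J. Funct. Anal. 163 (1999), 1--28.

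\bibitem{BoLe} S. Bobkov, M. Ledoux, \textit{From Brunn--Minkowski to Brascamp--Lieb and to logarithmic Sobolev inequalities}, Geom. Funct. Anal. 10 (2000), 1028--1052.

\bibitem{BL} H. J. Brascamp, E. H. Lieb, \textit{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. 22 (1976), 366--389.

\bibitem{BrLi} H. Br\'ezis, E. H. Lieb, \textit{Sobolev inequalities with remainder terms}, J. Funct. Anal. 62 (1985), 73--86.

\bibitem{Ca1} L. Caffarelli, \textit{Boundary regularity of maps with convex potentials II}, Ann. of Math. 144 (1996), 453--496.

\bibitem{Ca2} L. Caffarelli, \textit{Monotonicity properties of optimal transportation and the FKG and related inequalities}, Comm. Math. Phys. 214 (2000), 547--563.

\bibitem{CL} M. Cicalese, G. P. Leonardi, \textit{A selection principle for the sharp quantitative isoperimetric inequality}, Arch. Ration. Mech. Anal. 206 (2012), 617--643.

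\bibitem{CE1} D. Cordero-Erausquin, \textit{Some applications of mass transport to Gaussian-type inequalities}, Arch. Ration. Mech. Anal. 161 (2002), 257--269.

\bibitem{CE2} D. Cordero-Erausquin, \textit{Transport inequalities for log-concave measures, quantitative forms, and applications}, Canad. J. Math. 69 (2017), 481--501.

\bibitem{CK} D. Cordero-Erausquin, B. Klartag, \textit{Moment measures}, J. Funct. Anal. 268 (2015), 3834--3866.

\bibitem{CF} T. Courtade, M. Fathi, \textit{Stability of the Bakry--\'Emery theorem on $\R^n$}, J. Funct. Anal. 279 (2020), 108523.

\bibitem{DEFFL} J. Dolbeault, M. Esteban, A. Figalli, R. Frank, M. Loss, \textit{Sharp stability for Sobolev and log-Sobolev inequalities, with optimal dimensional dependence}, Camb. J. Math. 13 (2025), 359--430.

\bibitem{DS} S. Dovetta, E. Serra, \textit{Existence of optimizers for the sharp stability constant in the logarithmic Sobolev inequality}, arXiv:2606.23225.

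\bibitem{Fa} M. Fathi, \textit{Stein kernels and moment maps}, Ann. Probab. 47 (2019), 2172--2185.

\bibitem{FIL} M. Fathi, E. Indrei, M. Ledoux, \textit{Quantitative logarithmic Sobolev inequalities and stability estimates}, Discrete Contin. Dyn. Syst. 36 (2016), 6835--6853.

\bibitem{FV} M. Fathi, I. Y. Violo, \textit{Quantitative stability in distribution for the Sobolev inequality under curvature dimension condition}, arXiv:2607.05304.

\bibitem{FHT} A. Figalli, P. van Hintum, M. Tiba, \textit{Sharp quantitative stability for the Pr\'ekopa--Leindler and Borell--Brascamp--Lieb inequalities}, arXiv:2501.04656.

\bibitem{Ha} D. Harutyunyan, \textit{Quantitative anisotropic isoperimetric and Brunn--Minkowski inequalities for convex sets with improved defect estimates}, ESAIM Control Optim. Calc. Var. 24 (2018), 479--494.

\bibitem{Kl} B. Klartag, \textit{Logarithmically-concave moment measures I}, Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2116, Springer, 2014, 231--260.

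\bibitem{KM} A. Kolesnikov, E. Milman, \textit{Local $L^p$-Brunn--Minkowski inequalities for $p<1$}, Mem. Amer. Math. Soc. 277 (2022), no. 1360.

\bibitem{KP} A. Krist\'aly, A. P\^irvuceanu, \textit{Quantitative stability for Bakry--\'Emery log-Sobolev and Talagrand inequalities}, arXiv:2608.07996.

\bibitem{LSX} Y. Liu, Q. Sun, G. Xiong, \textit{The centered logarithmic Brunn--Minkowski inequality}, arXiv:2610.10152.

\bibitem{MR1} J. M. Machado, J. P. G. Ramos, \textit{Quantitative stability for the Brascamp--Lieb inequality and moment measures}, arXiv:2511.22636.

\bibitem{MR2} J. M. Machado, J. P. G. Ramos, \textit{A height transportation approach to the quantitative Pr\'ekopa--Leindler inequality}, arXiv:2611.03295.

\bibitem{Mc} R. McCann, \textit{A convexity principle for interacting gases}, Adv. Math. 128 (1997), 153--179.

\bibitem{Mi} D. Mikulincer, \textit{Stability of Talagrand's Gaussian transport-entropy inequality via the F\"ollmer process}, Israel J. Math. 242 (2021), 215--241.

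\bibitem{OAI} OpenAI, \textit{The logarithmic Brunn--Minkowski conjecture}, preprint, September 23, 2026, \texttt{github.com/openai/math}.

\bibitem{OV} F. Otto, C. Villani, \textit{Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality}, J. Funct. Anal. 173 (2000), 361--400.

\bibitem{Pi} G. Pisier, \textit{Probabilistic methods in the geometry of Banach spaces}, Lecture Notes in Math. 1206, Springer, 1986, 167--241.

\bibitem{Ur} J. Urbas, \textit{On the second boundary value problem for equations of Monge--Amp\`ere type}, J. Reine Angew. Math. 487 (1997), 115--124.

\bibitem{Wa} F.-Y. Wang, \textit{Analysis for diffusion processes on Riemannian manifolds}, World Scientific, 2014.

\end{thebibliography}

\end{document}
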